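\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{mathrsfs,dsfont}

\newcommand{\R}{\mathds R}
\newcommand{\Pp}{\mathds P}
\newcommand{\Ee}{\mathds E}
\newcommand{\Ss}{\mathds S}
\newcommand{\I}{\mathds 1}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal Markov Couplings of L\'evy Processes]{\bfseries A Criterion for the Existence of Optimal Markov Couplings of L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which pairs of starting points admit a Markov coupling whose coupling time decays at the total variation rate. The result covers all non-degenerate, non-Gaussian stable processes on $\R^d$, and tempered, truncated and layered processes with arbitrary spectral measure. The criterion is a geometric condition on the spectral measure alone. It always holds for $d\le2$, while for every $d\ge3$ there are symmetric stable processes for which it fails for all pairs of distinct points. In all cases a Markov coupling attains the optimal rate up to a power of $\log t$, and such a power cannot be avoided in general.
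\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{section1}

Let $(X_t)_{t\ge0}$ be a L\'evy process on $\R^d$ without Gaussian part. Thus $\Ee e^{i\langle\xi,X_t-X_0\rangle}=e^{-t\psi(\xi)}$, where
$$\psi(\xi)=-i\langle b_0,\xi\rangle+\int_{z\ne0}\Big(1-e^{i\langle\xi,z\rangle}+i\langle\xi,z\rangle\I_{\{|z|\le1\}}\Big)\nu(dz),$$
with an arbitrary drift $b_0$ and L\'evy measure $\nu$. Write $P_t(x,\cdot)$ for the transition function. A \emph{co-adapted coupling} from $(x,y)$ is a pair $(X,Y)$ starting at $(x,y)$ whose components are both L\'evy processes with symbol $\psi$ with respect to one filtration $(\mathscr F_t)$. We call it a \emph{Markov coupling} if the pair is also a time-homogeneous Markov process. The coupling time $T=\inf\{t\ge0:X_t=Y_t\}$ satisfies
\begin{equation}\label{coupineq}
\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\var}\le2\,\Pp(T>t).
\end{equation}
Following B\"ottcher, Schilling and Wang \cite{BSW}, we say that the coupling is \emph{optimal} if the two sides of \eqref{coupineq} have the same order as $t\to\infty$. The word \emph{efficient} is used for this in \cite{BK1,BK2}.

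In \cite{BSW} such couplings were obtained by subordinating the reflection coupling of Brownian motion. The resulting estimates were carried over to L\'evy measures with a lower bound that is rotationally invariant or lives on the coordinate axes. Schilling, Sztonyk and Wang \cite{SSW} then estimated the left side of \eqref{coupineq} for an arbitrary non-degenerate distribution of the jump directions. Their argument is Fourier analytic and yields no Markov coupling. Later constructions \cite{Bo,LSW,LW,Ma,Wa} use a reflection symmetry of $\nu$, or an overlap of $\nu$ with its translates. Kendall, Majka and Mijatovi\'c \cite{KMM} found the best Markov coupling on the line for finite unimodal $\nu$. Luo and Wang \cite[Section 2]{LW} mention as open the construction of couplings with good optimality properties for non-symmetric L\'evy processes, and Banerjee and Kendall \cite{BK1}, in their work on diffusions, ask for criteria for the existence of efficient Markov couplings. This leads to the question: \emph{For which processes, and from which starting points, does an optimal Markov coupling exist?}

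We answer it for L\'evy measures that are controlled in polar coordinates. Let $\sigma$ be a probability measure on the unit sphere $\Ss\subset\R^d$ that is not carried by a proper linear subspace. For a measure $m$ on $(0,\infty)$, let $\sigma\otimes m$ be the image of the product measure under $(\theta,r)\mapsto r\theta$. We assume the following.

\begin{itemize}
\item[(H1)] $\sigma\otimes(q(r)\,dr)\le\nu\le\sigma\otimes m$, where $\int(1\wedge r^2)\,m(dr)<\infty$, $q\ge0$, and $r^{-p}q(r)$ is non-increasing for some $p\ge0$.
\item[(H2)] The functions
$$K(r)=\frac1{r^2}\int_0^rs^2q(s)\,ds,\qquad H(r)=\int\Big(1\wedge\frac{s^2}{r^2}\Big)m(ds)$$
satisfy $\displaystyle\sup_{r\ge1}\frac{H(r)}{K(r)}<\infty$ and $\displaystyle\int_0^1\frac{dr}{rK(r)}<\infty$.
\end{itemize}
No symmetry or regularity of $\sigma$ is required. The function $H$ is continuous and strictly decreases to $0$. We put $h(t)=H^{-1}(1/t)$ for $t\ge t_0:=1/H(1)$.

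For $e\in\Ss$, let $Q_e$ be the orthogonal projection onto $e^\perp$. The \emph{meridians} of $e$ are the open half great circles from $e$ to $-e$, i.e.\ the level sets of $\theta\mapsto Q_e\theta/|Q_e\theta|$ on $\Ss\setminus\{\pm e\}$. We call $e$ a \emph{pole} of $\sigma$ if $\sigma$ is \emph{not} carried by a Borel subset of $\Ss\setminus\{\pm e\}$ that meets every meridian of $e$ at most once. Set
$$V_\sigma=\operatorname{span}\{e\in\Ss:\ e\text{ is a pole of }\sigma\}.$$

\begin{theorem}\label{main}
Assume {\rm(H1)} and {\rm(H2)}, and let $x\ne y$. Then
\begin{equation}\label{tvrate}
\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\var}\asymp\frac1{h(t)}\qquad\text{as }t\to\infty,
\end{equation}
and an optimal Markov coupling from $(x,y)$ exists if and only if $x-y\in V_\sigma$. More precisely:
\begin{itemize}
\item[(i)] If $x-y\in V_\sigma$, there is a Markov coupling such that, with $C$ independent of $x$, $y$ and $t$,
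\begin{equation}\label{opt}
\Pp(T>t)\le\frac{C(1+|x-y|)}{h(t)}
\end{equation}
for all $t\ge t_0$.
\item[(ii)] If $x-y\notin V_\sigma$, then every co-adapted coupling satisfies
$$\lim_{t\to\infty}h(t)\,\Pp(T>t)=\infty.$$
\end{itemize}
\end{theorem}

The rate \eqref{tvrate} is essentially known, see \cite{SSW}. The new statements are (i) and (ii). The obstruction in (ii) cannot be seen at any single time, and its size is at most polylogarithmic.

\begin{theorem}\label{near}
Assume {\rm(H1)} and {\rm(H2)}, and let $x,y\in\R^d$ be arbitrary.
\begin{itemize}
\item[(i)] For each $t\ge t_0$ there is a Markov coupling, depending on $t$, that satisfies \eqref{opt} at this time $t$. The constant does not depend on $x$, $y$ or $t$.
\item[(ii)] For each $\kappa>d-1$ there is one Markov coupling such that, for all large $t$,
$$\Pp(T>t)\le\frac{C(1+|x-y|)}{h\big(t/(\log t)^{\kappa}\big)}.$$
\end{itemize}
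\end{theorem}

Both alternatives of Theorem \ref{main} occur. Let $\gamma(s)=(1,s,\dots,s^{d-1})$ be the moment curve, and let $\sigma_\mu$ be the law of $\pm\gamma(U)/|\gamma(U)|$, where $U$ has law $\mu$ on $[0,1]$ and the sign is fair and independent of $U$.

\begin{proposition}\label{geom}
{\rm(i)} We have $V_\sigma=\R^d$ in each of the following cases: $d\le2$; the atoms of $\sigma$ span $\R^d$; $\sigma\ge\sigma'$ for a measure $\sigma'\ne0$ with $\iint|\theta-\theta'|^{-s}\sigma'(d\theta)\sigma'(d\theta')<\infty$ for some $s>d-2$.

{\rm(ii)} Let $\mu$ be non-atomic. Then $V_{\sigma_\mu}=\{0\}$ if $d\ge4$. The same holds for $d=3$ if $\mu$ is carried by an algebraically independent set.
\end{proposition}

Perfect algebraically independent sets exist \cite{My}, so the case $d=3$ of (ii) is not empty. The last condition in (i) holds whenever $\sigma$ has an absolutely continuous component.

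\begin{example}
Let $\nu=\sigma\otimes(cr^{-1-\alpha}dr)$ with $0<\alpha<2$. This is the general non-degenerate $\alpha$-stable process, and $h(t)\asymp t^{1/\alpha}$. A Markov coupling with $\Pp(T>t)=\mathsf O(t^{-1/\alpha})$ exists if and only if $x-y\in V_\sigma$. In the plane this is always the case, however asymmetric or singular $\sigma$ is. For the measures in Proposition \ref{geom}(ii) it is never the case when $x\ne y$, although the process is symmetric and has smooth densities.
\end{example}

\begin{example}
Let $\nu$ be comparable to $\sigma\otimes(r^{-1}f(r^{-2})\,dr)$, where $f$ is a Bernstein function. These are the profiles of \cite{BSW}, where $\sigma$ is uniform or sits on the axes. Up to a constant, $K(r)\ge f(r^{-2})$. Hence our assumptions hold if $\int_1^\infty ds/(sf(s))<\infty$ and $2f(s)\le f(cs)$ for some $c$ and all small $s$.

They also hold for the tempered profile $r^{-1-\alpha}e^{-r}$, the truncated profile $r^{-1-\alpha}\I_{\{r\le1\}}$, and the layered profile $r^{-1-\alpha}\I_{\{r\le1\}}+r^{-1-\alpha'}\I_{\{r>1\}}$ with $\alpha'>0$. In the first two cases $h(t)\asymp\sqrt t$. So even the classical rate $t^{-1/2}$ may be out of reach of Markov couplings.
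\end{example}

The logarithm in Theorem \ref{near}(ii) cannot be replaced by a function that grows more slowly than all its powers.

\begin{proposition}\label{loglower}
Let $d=4$, let $\mu$ be Lebesgue measure on $[0,1]$, and let $\nu=\sigma_\mu\otimes(r^{-1-\alpha}\I_{\{r\le1\}}dr)$. Every co-adapted coupling from distinct points satisfies
$$\limsup_{t\to\infty}\frac{\sqrt t}{(\log t)^{1/26}}\,\Pp(T>t)=\infty.$$
\end{proposition}

\begin{remark}
(i) The upper bounds on $\Pp(T>t)$ persist if an independent L\'evy process is added to $X$, because the extra summand can be coupled synchronously. We do not claim a criterion for L\'evy processes outside (H1) and (H2), and we do not determine the best power of the logarithm.

(ii) Efficient Markov couplings are known not to exist for the Kolmogorov diffusion \cite{BK2}. There the reason is that the total variation distance decays unusually fast for special pairs of points. In our setting its order is the same for all pairs, and a different argument is needed.
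\end{remark}

The idea behind Theorem \ref{main} is as follows. Along a pole, jumps of $X$ and $Y$ can be paired so that $X-Y$ is a martingale on a line. This does the work of a reflection and gives the upper bounds in Section \ref{section2}. Conversely, for an optimal coupling $X-Y$ must be a martingale that is bounded in $L^1$. It therefore moves almost radially at large times. In Section \ref{section3} we show that, away from the poles, almost radial motion is too slow. The two propositions are proved at the end of that section.

\section{Couplings along Prescribed Directions}\label{section2}

The letters $c$, $C$ denote positive constants that may change from line to line. For a pair of jumps $(z,z')$ we always write $w=z-z'$. Since
$$-rH'(r)=2r^{-2}\int_{(0,r]}s^2\,m(ds)\ge2K(r)\quad\text{a.e.},$$
(H2) provides $a>0$ such that
\begin{equation}\label{scaling}
(r/R)^2H(r)\le H(R)\le(r/R)^aH(r),\qquad1\le r\le R.
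\end{equation}
We also have
\begin{equation}\label{symbol}
\operatorname{Re}\psi(\xi)\le2H(1/|\xi|).
\end{equation}

Call a finite measure $\Pi$ on $\{(z,z')\in\R^{2d}:z\ne z'\}$ \emph{admissible} if it is invariant under $(z,z')\mapsto(z',z)$ and its first marginal, restricted to $\R^d\setminus\{0\}$, is at most $\nu$. Pairing jumps symmetrically goes back to the Ornstein and Mineka couplings \cite{Li}. Using only jumps smaller than a fraction of $|X-Y|$, as we shall, is a device found in \cite{Wa}.

\begin{lemma}\label{construct}
Let $(\Pi_u)_{u\in\R^d}$ be a measurable family of admissible measures, taking countably many values, with $\Pi_0=0$. Let $D$ be the jump chain that starts at $x-y$ and moves from $u$ to $u+w$ at rate $\Pi_u(dz,dz')$. Assume that $D$ tends to $0$ at its explosion time whenever this is finite, and put $D=0$ from then on. Then there is a Markov coupling from $(x,y)$ such that $X-Y$ has the law of $D$.
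\end{lemma}

\begin{proof}
Take $X$ together with independent uniform marks for its jumps and an independent Poisson random measure. Let $\Pi_u^1$ be the first marginal of $\Pi_u$ on $\R^d\setminus\{0\}$. If $D_{t-}=u$ and $X$ jumps by $z$, then with probability $(d\Pi^1_u/d\nu)(z)$ draw $z'$ from the conditional law of $\Pi_u$ given $z$, and let $D$ jump by $z-z'$. In addition, let $D$ jump by $-z'$ at rate $\Pi_u(\{0\}\times dz')$. This realizes $D$. The rule depends only on the current state, so $(X,X-D)$ is a time-homogeneous Markov process.

Let $D^{(l)}$ be $D$ stopped at its $l$-th jump, and let $Y^{(l)}=X-D^{(l)}$. By It\^o's formula, before that jump $\exp(i\langle\xi,Y^{(l)}_t\rangle)$ has drift
$$e^{i\langle\xi,Y^{(l)}_t\rangle}\Big[-\psi(\xi)+\int\big(e^{i\langle\xi,z'\rangle}-e^{i\langle\xi,z\rangle}\big)\,\Pi_{D_t}(dz,dz')\Big].$$
The integral vanishes by symmetry, and it is absent afterwards. Hence the process $\exp(i\langle\xi,Y^{(l)}_t\rangle+t\psi(\xi))$ is a martingale. By bounded convergence the same holds for $Y=X-D$. So $Y$ is a L\'evy process with symbol $\psi$ in the common filtration.
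\end{proof}

Let $e_1,\dots,e_n$ be linearly independent unit vectors with span $W$. For $u=\sum u_ie_i\in W$ put $\|u\|=\sum|u_i|$, and let $i(u)$ be the first index for which $|u_i|$ is maximal. We say that $u$ lies in \emph{shell} $k\in\mathds Z$ if $2^k\le\|u\|<2^{k+1}$. Suppose that $\Pi_{k,i}$ are admissible measures, and $\eps_k\ge0$, $\Theta_k>0$ are numbers, such that
\begin{gather}
w\in W,\quad\|w\|\le\frac{2^k}{9n},\quad\|w-w_ie_i\|\le\eps_k\|w\|\qquad\Pi_{k,i}\text{-a.e.},\label{ab}\\
\int\|w\|^2\,d\Pi_{k,i}\ge\frac{4^k}{\Theta_k},\qquad\sum_{k\le0}\Theta_k<\infty.\label{speed}
\end{gather}
Put $\Pi_u=\Pi_{k,i(u)}$ for $u\in W$ in shell $k$, and $\Pi_u=0$ for all other $u$. Thus we always move the largest coordinate, with angular error $\eps_k$.

\begin{theorem}\label{tail}
There is $\eps_*=\eps_*(n)\in(0,1/4]$ with the following property. If $\sup_k\eps_k\le\eps_*$ and $x-y\in W$, then $(\Pi_u)$ defines a Markov coupling from $(x,y)$ with $T<\infty$ a.s. Suppose in addition that, for an integer $N\ge0$ and some $t,b,C_0>0$,
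\begin{equation}\label{hyp}
\sum_{k=0}^N\eps_k\le1,\qquad\sum_{k\le j}\Theta_k\le C_0\,t\,2^{-b(N-j)}\quad(0\le j\le N).
\end{equation}
Then $\Pp(T>t)\le C(1+\|x-y\|)2^{-N}$, where $C=C(n,b,C_0)$.
\end{theorem}

\begin{proof}
Write $\bar\eps_k=\eps_{k-1}+\eps_k+\eps_{k+1}$, and define $\bar\Theta_k$ in the same way.

\emph{Step 1: one block.} Start $D$ at $u$ in shell $k$. Let $r=\|u\|$ and
$$\tau=\inf\{s:\|D_s-u\|\ge r/(8n)\}.$$
Before $\tau$ only the shells $k-1,k,k+1$ are visited, so the jump rate is bounded. The jumps are symmetric. Hence $D_{\cdot\wedge\tau}-u$ is a martingale, and its norm is at most $r/(4n)$.

Let $I=\{i:|u_i|\ge r/(2n)\}$ and $\ell(w)=\sum_{i\in I}\operatorname{sgn}(u_i)w_i$. Before $\tau$ the largest coordinate of $D$ has modulus at least $r/n-r/(8n)$, so $i(D_s)\in I$. By \eqref{ab}, every jump up to $\tau$ satisfies
$$|\ell(w)|\ge\|w\|/2,\qquad\sum_{i\notin I}|w_i|\le\bar\eps_k\|w\|.$$
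Let $S$ be the expected sum of $\|w\|^2$ over these jumps. The martingale isometry for $\ell(D)$ gives $S\le r^2/(4n^2)$. By \eqref{speed},
\begin{equation}\label{blocktime}
\Ee\tau\le4\bar\Theta_k.
\end{equation}
With $\Delta=D_\tau-u$, the isometry also gives
$$\Big(\frac r{8n}\Big)^2\le\Ee\|\Delta\|^2\le nS\le4n\,\Ee\ell(\Delta)^2,\qquad\Ee\sum_{i\notin I}|\Delta_i|\le\bar\eps_k\sqrt{nS}\le\bar\eps_kr.$$
The coordinates in $I$ keep their signs. Therefore $\|D_\tau\|\le r(1+Z+Z')$, where $Z=\ell(\Delta)/r$ and $Z'=\sum_{i\notin I}|\Delta_i|/r$ satisfy
$$|Z|\le\tfrac14,\qquad\Ee Z=0,\qquad\Ee Z^2\ge(256n^3)^{-1},\qquad\Ee Z'\le\bar\eps_k.$$
Use $\sqrt{1+Z+Z'}\le1+Z/2-Z^2/12+Z'$. If $\eps_*$ is small, there is $\vartheta=\vartheta(n)<1$ with
\begin{equation}\label{block}
\Ee\|D_\tau\|\le(1+\bar\eps_k)r,\qquad\Ee\|D_\tau\|^{1/2}\le\vartheta r^{1/2}.
\end{equation}

\emph{Step 2: success.} Cut the path into successive blocks, and let $r_l$ be the norm of $D$ at the start of block $l$. By \eqref{block}, $r_l\to0$ a.s. If $r_0<2^{k+1}$, then $\Pp(r_l\ge2^k)\le\sqrt2\,\vartheta^l$. By the strong Markov property, the expected number of blocks that start in shell $k$ is thus at most $Cp_k$, where $p_k=\Pp(r_l\ge2^k\text{ for some }l)$.

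Let $A_j$ be the total time spent in the shells $k\le j$. By \eqref{blocktime},
\begin{equation}\label{occ}
m_j:=\sup_u\Ee_uA_j\le C\sum_{k\le j+2}\Theta_k<\infty.
\end{equation}
Almost every path is bounded, so the blocks have finite total duration. At the end of this time $D$ explodes and tends to $0$. Hence Lemma \ref{construct} applies, and $T<\infty$.

\emph{Step 3: the tail.} Stop $(r_l)$ when it reaches $2^j$. The first inequality in \eqref{block} yields
$$2^jp_j\le\|x-y\|+C\sum_{k<j}\bar\eps_k2^kp_k.$$
The terms with $k\le0$ have bounded sum. By the discrete Gronwall inequality and \eqref{hyp}, $2^jp_j\le CB$ for $j\le N$, where $B=1+\|x-y\|$. Within a block the norm grows at most by the factor $5/4$, so
\begin{equation}\label{max}
\Pp\big(\sup\nolimits_s\|D_s\|\ge2^j\big)\le CB2^{-j},\qquad j\le N.
\end{equation}

We may assume $N\ge2$. Fix an integer $\beta>1/b$. Kac's moment bound states that $\Ee_uA_j^\beta\le\beta!\,m_j^\beta$; it follows by expanding the power and using the Markov property. Moreover, $A_j-A_{j-1}=0$ unless $\|D\|$ reaches $2^j$. By \eqref{hyp}, \eqref{occ}, \eqref{max} and Minkowski's inequality,
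$$\big(\Ee A_{N-2}^\beta\big)^{1/\beta}\le C\sum_{j=0}^{N-2}(B2^{-j})^{1/\beta}\,t\,2^{-b(N-j)}\le Ct\,(B2^{-N})^{1/\beta}.$$
Finally, $T=A_{N-2}$ unless $\|D\|$ reaches $2^{N-1}$. Markov's inequality and \eqref{max} complete the proof.
\end{proof}

The next lemma supplies the measures $\Pi_{k,i}$.

\begin{lemma}\label{pieces}
Let $r>0$.
\begin{itemize}
\item[(i)] For a Borel set $F\subset\Ss$ there is an admissible $\Pi$ such that $w\in\{\pm s\theta:0<s\le r,\ \theta\in F\}$ a.e.\ and $\int|w|^2d\Pi\ge\sigma(F)\,r^2K(r)$.
\item[(ii)] For a pole $e$ there is an admissible $\Pi$ such that $w\in[-r,r]e$ a.e.\ and $\int|w|^2d\Pi\ge c\,r^2K(r/2)$, with $c>0$ independent of $r$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Take $\Pi=\mu\times\delta_0+\delta_0\times\mu$ with $\mu=\sigma|_F\otimes(q(s)\I_{[\delta,r]}(s)\,ds)$. Here $\delta>0$ is so small that $[\delta,r]$ carries at least half of $\int_0^rs^2q(s)\,ds$.

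(ii) If $\sigma$ charges $\{\pm e\}$, use (i). Otherwise disintegrate $\sigma$ along the meridians of $e$. Let $\Lambda$ be the law of two points that are conditionally independent given their common meridian. It is symmetric with marginals $\sigma$. If $\Lambda$ lived on the diagonal, the conditional laws would be point masses. Then $\sigma$ would be carried by a Borel set meeting every meridian at most once, which is excluded. So for some $\rho>0$ the restriction $\Lambda_0$ of $\Lambda$ to $\{\theta\ne\theta',\ |Q_e\theta|\wedge|Q_e\theta'|\ge\rho\}$ is non-zero.

Let $\Pi$ be the image of $\rho^{1+p}\Lambda_0(d\theta,d\theta')\,q(s)\I_{[\delta,r/2]}(s)\,ds$ under
$$z=\frac{\rho s\,\theta}{|Q_e\theta|},\qquad z'=\frac{\rho s\,\theta'}{|Q_e\theta'|}.$$
Then $z\ne z'$, $Q_ez=Q_ez'$ and $|z|,|z'|\le r/2$. We have $|z|=\lambda s$ with $\lambda\in[\rho,1]$, and $\rho^{1+p}\lambda^{-1}q(\cdot/\lambda)\le q$ by (H1). Hence $\Pi$ is admissible. Finally $\int|w|^2d\Pi=c\int_\delta^{r/2}s^2q(s)\,ds$, and we choose $\delta$ as in (i).
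\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(i)}, Theorem \ref{near} and \eqref{tvrate}]
For Theorem \ref{main}(i), choose a basis of $V_\sigma$ consisting of poles, and put $\eps_k=0$, $\lambda_k=1$.

For Theorem \ref{near}, recall that $\liminf_{\eps\to0}\eps^{1-d}\sigma(B(\theta,\eps))>0$ for $\sigma$-a.e.\ $\theta$, by the differentiation theorem for measures. Since $\sigma$ is non-degenerate, we can choose a basis $e_1,\dots,e_d$ of $\R^d$ among these points. Given $\eps_k\in(0,\eps_*]$, we use the sets $F=\Ss\cap B(e_i,c\eps_k)$ and put $\lambda_k=\eps_k^{d-1}$.

In both cases apply Lemma \ref{pieces} with $r=c_12^k$, where $c$ and $c_1$ are small. This gives \eqref{ab} and the first part of \eqref{speed} with
$$\Theta_k=\frac{C}{\lambda_kK(c_12^{k-1})}.$$
Since $K(s)\le4K(r)$ for $r/2\le s\le r$, (H2) shows that $\sum_{k\le0}1/K(c_12^{k-1})<\infty$. It also shows that $K(c_12^{k-1})\ge cH(2^k)$ for $k\ge0$. We will always take $\lambda_k=\lambda_0$ for $k\le0$. Then \eqref{scaling} gives
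\begin{equation}\label{sumtheta}
\sum_{k\le j}\Theta_k\le\frac C{H(2^N)}\sum_{k=0}^j\frac{2^{-a(N-k)}}{\lambda_k},\qquad0\le j\le N.
\end{equation}
It remains to check \eqref{hyp}. Below, $c_2$ is a small constant independent of $N$.

For Theorem \ref{main}(i), let $2^N\le h(t)<2^{N+1}$, so that $1/H(2^N)\le t$. Then \eqref{hyp} holds with $b=a$. The coupling does not depend on $t$.

For Theorem \ref{near}(i), take the same $N$ and $\eps_k=c_22^{-a(N-k^+)^+/(2d)}$. Then $1/\lambda_k\le C2^{a(N-k)/2}$ for $0\le k\le N$, and \eqref{hyp} holds with $b=a/2$.

For Theorem \ref{near}(ii), take $\eps_k=c_2(1+k^+)^{-s}$, where $s>1$ and $s(d-1)\le\kappa$. This does not depend on $t$. Let $2^N\le h(t/(\log t)^\kappa)<2^{N+1}$. By \eqref{scaling}, $N\le C\log t$. Hence $1/\lambda_k\le C(\log t)^\kappa$ for $k\le N$, and \eqref{hyp} holds with $b=a$.

Theorem \ref{tail} gives the three estimates. The upper bound in \eqref{tvrate} follows from Theorem \ref{near}(i) and \eqref{coupineq}. For the lower bound take $\xi$ parallel to $x-y$ with $|\xi|=1/h(t)$. By \eqref{symbol}, the total variation distance is at least $e^{-2}|1-e^{i\langle\xi,x-y\rangle}|$, which is at least $c|x-y|/h(t)$ for large $t$.
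\end{proof}

\section{Proof and Quantitative Extension of Theorem \ref{main}(ii)}\label{section3}

Let $(X,Y)$ be any co-adapted coupling from $x\ne y$, and let $D=X-Y$. By the strong Markov property we may set $Y=X$ after $T$, so that $D_t=0$ for $t\ge T$.

\begin{lemma}\label{mart}
For $0\le s\le t$ and $\xi\in\R^d$,
\begin{equation}\label{fourier}
\Ee\big|1-e^{i\langle\xi,D_s\rangle}\big|\le2e^{t\operatorname{Re}\psi(\xi)}\,\Pp(T>t).
\end{equation}
If $\liminf_{t\to\infty}h(t)\Pp(T>t)<\infty$, then $D$ is a martingale and $\sup_s\Ee|D_s|<\infty$.
\end{lemma}

\begin{proof}
The process $M^\xi_t=e^{t\psi(\xi)}(e^{i\langle\xi,X_t\rangle}-e^{i\langle\xi,Y_t\rangle})$ is a martingale, and $\Ee|M_s^\xi|\le\Ee|M_t^\xi|$ implies \eqref{fourier}. Take $\xi=v/h(t)$ with $v\in\Ss$. By \eqref{symbol} and Fatou's lemma,
$$\Ee|\langle v,D_s\rangle|\le2e^2\liminf_{t\to\infty}h(t)\Pp(T>t).$$
If this is finite, then $M_t^{\lambda v}/(i\lambda)\to\langle v,D_t\rangle$ in $L^1$ as $\lambda\to0$, by dominated convergence. So $D$ is a martingale.
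\end{proof}

By a \emph{jump coupling} we mean a measure $\pi$ on $\R^{2d}\setminus\{0\}$ both of whose marginals agree with $\nu$ on $\R^d\setminus\{0\}$. The pair $(X,Y)$ is a semimartingale without continuous martingale part. The compensator of its jump measure has marginals $dt\,\nu(dz)$ off the origin. It is therefore of the form $dt\,\pi_t(dz,dz')$ with predictable jump couplings $\pi_t$. If $D$ is a martingale, then $\int_{|w|>1}|w|\,d\pi_t<\infty$ for a.e.\ $(t,\omega)$; see \cite[Chapter II, \S2]{JS}.

For $u\ne0$, $v=u/|u|$ and a function $f$, set
\begin{align*}
\mathcal Rf(u,w)&=f(u+w)-f(u)-\langle\nabla f(u),w\rangle,\\
J(u,w)&=|u+w|-\langle v,u+w\rangle.
\end{align*}
Thus $J=\mathcal Rf$ for $f=|\cdot|$. It measures how far the jump $w$ is from being radial:
\begin{equation}\label{J}
J(u,w)\ge\frac{|Q_vw|^2}{2(|u|+|w|)},\qquad J(u,w)\ge-\langle v,w\rangle-|u|.
\end{equation}
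Suppose that $D$ is a martingale, and let $f$ be Lipschitz on $\R^d$ and $C^2$ off the origin. Then for $s\le t$,
\begin{align}
\Ee|D_t|-\Ee|D_s|&=\Ee\int_{s\wedge T}^{t\wedge T}\!\!\int J(D_r,w)\,d\pi_r\,dr,\label{ito1}\\
|\Ee f(D_t)-\Ee f(D_s)|&\le\Ee\int_{s\wedge T}^{t\wedge T}\!\!\int|\mathcal Rf(D_r,w)|\,d\pi_r\,dr.\label{ito2}
\end{align}
Indeed, apply It\^o's formula up to $\tau_l=\inf\{r:|D_r|\le1/l\}$, and localize the stochastic integral. By quasi-left continuity, $\tau_l\uparrow T$ and $D_{t\wedge\tau_l}\to D_t$. The left sides converge because $D$ is a uniformly integrable martingale on $[0,t]$. On the right we use monotone convergence.

The next lemma is the main step. It says that, away from the poles, $D$ can move at its natural speed only by increasing $\Ee|D|$.

\begin{lemma}\label{key}
Let $\Sigma\subset\Ss$ be a compact set containing no pole, and let $\eps>0$. There is $L<\infty$ such that
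\begin{align}
\int_{|w|\le R}|w|^2\,d\pi&\le\eps R^2H(R)+L\int_{|w|\le R}|Q_vw|^2\,d\pi,\label{key1}\\
\int_{|w|>R}|w|\,d\pi&\le\eps H(R)|u|+L\int J(u,w)\,d\pi\label{key2}
\end{align}
for all $R\ge1$, all $u\ne0$ with $v=u/|u|\in\Sigma$, and all jump couplings $\pi$ with $\int_{|w|>1}|w|\,d\pi<\infty$.
\end{lemma}

\begin{proof}
By compactness it suffices to treat $v$ in a neighbourhood, which may depend on $\eps$, of a fixed $e\in\Sigma$. It also suffices to obtain $C\eps$ in place of $\eps$, with an absolute constant $C$, for $\eps\le1/4$.

Divide all vectors by $R$ and all measures by $H(R)$. Then we may take $R=H(R)=1$. Of the rescaled marginals we only use that they are equal and bounded by $\sigma\otimes m$, where by \eqref{scaling}
\begin{equation}\label{norm}
\int\big(1\wedge(r/M)^2\big)\,m(dr)\le M^{-a},\qquad M\ge1.
\end{equation}
In particular, all constants are independent of $R$.

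Since $e$ is not a pole, there are compact sets $F\subset\Ss\setminus\{\pm e\}$, with $\sigma(\Ss\setminus F)$ arbitrarily small, that meet every meridian of $e$ at most once. For such $F$ the projection $Q_e$ is injective on the closed cone $C_F=\{r\theta:r\ge0,\ \theta\in F\}$.

For a parameter $\beta>0$, call a pair \emph{flat} if $|Q_ew|<\beta|w|$, and \emph{steep} otherwise. We only consider $v$ with $|v-e|\le\beta/4$. Steep pairs then satisfy
\begin{equation}\label{steep}
|Q_vw|\ge\beta|w|/2.
\end{equation}

\emph{Step 1.} We claim that, uniformly in $\pi$,
\begin{equation}\label{flat}
\lim_{\beta\to0}\int_{\text{flat}}(1\wedge|w|^2)\,d\pi=0.
\end{equation}
Together with \eqref{steep}, this proves \eqref{key1}.

Let $\delta\in(0,1)$. Choose $\rho\in(0,1)$ with $\sigma(|Q_e\theta|<2\rho)\le\delta$, then $F$ with $\sigma(\Ss\setminus F)\le\delta\rho^2$, and $M$ with $M^{-a}\le\delta$. By symmetry we consider only pairs with $|z|\ge|z'|$, so that $|w|\le2|z|$. We remove the following classes one after another, using \eqref{norm}.
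\begin{itemize}
\item Pairs with $|Q_ez|<2\rho|z|$ contribute at most $4\delta$ to the integral.
\item The remaining pairs with $|z'|\le\rho|z|$ have $|Q_ew|\ge\rho|w|/2$. They are steep for small $\beta$.
\item For all other pairs, $1\wedge|w|^2\le4\rho^{-2}(1\wedge|z'|^2)\le4\rho^{-2}(1\wedge|z|^2)$. Those with $z\notin C_F$ or $z'\notin C_F$ thus contribute at most $8\delta$.
\item Pairs with $|w|\le|z|/M$ contribute at most $\delta$.
\end{itemize}
We are left with $z,z'\in C_F$ and $|w|\ge|z|/M$. Such pairs with $|z|=1\ge|z'|$ form a compact set on which $Q_ew\ne0$. By homogeneity they are all steep for small $\beta$. This proves \eqref{flat}.

\emph{Step 2.} A long jump of $D$ in the direction $v$ has $J=0$, so \eqref{key2} cannot be proved pair by pair. We use that the two marginals are equal, which forces other pairs to carry the same mass back. To record this we construct a function $g$ that grows along every long segment parallel to $e$, but is almost constant in the direction $e$ near most of the mass of $\nu$. It is modelled on the width functions of Alberti, Cs\"ornyei and Preiss \cite{ACP}.

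Choose $F$ and $M$ anew, with $\sigma(\Ss\setminus F)\le\eps$ and $M^{-a}\le\eps$. Let $\Gamma=C_F\cap\{|z|\le M\}$. By \eqref{norm},
\begin{equation}\label{masses}
\nu(|z|>1/8)\le64,\qquad\nu\big(\{|z|>1/8\}\setminus\Gamma\big)\le65\eps.
\end{equation}
The set $\Gamma$ is compact and $Q_e$ is injective on it. So there is $\rho\in(0,1)$ such that each line parallel to $e$ meets the $2\rho$-neighbourhood of $\Gamma$ in a set of diameter at most $1/8$. Let $\chi:\R^d\to[0,1]$ be Lipschitz, equal to $1$ on the $\rho$-neighbourhood and to $0$ outside the $2\rho$-neighbourhood. Define
$$g_0(z)=\int_0^{\langle z,e\rangle}\big(1-(1-\eps)\chi(Q_ez+se)\big)\,ds,\qquad g=\operatorname{sgn}(g_0)\big(|g_0|-\tfrac18\big)^+.$$
Both functions are $L_0$-Lipschitz for some $L_0\ge1$, and $g(z)=0$ for $|z|\le1/8$. Write $\Delta g=g(z)-g(z')$. This is $\pi$-integrable, and
\begin{equation}\label{balance}
\int\Delta g\,d\pi=0.
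\end{equation}
Indeed, \eqref{balance} holds for the truncations $(-l)\vee g\wedge l$ because the marginals agree. Their increments are dominated by the integrable function $L_0|w|\I_{\{|z|\vee|z'|>1/8\}}$.

\emph{Step 3.} By \eqref{flat}, we can choose $\beta\le\eps/(4L_0)$ such that the flat pairs with $|w|>\rho$ have mass at most $\eps$. A flat pair has $|\langle w,e\rangle|\ge0.99|w|$. We call it \emph{forward} or \emph{backward} according to the sign of $\langle w,e\rangle$.

For a flat pair, $g_0(z)-g_0(z')$ differs by at most $\eps|w|/4$ from the increment of $g_0$ along a segment parallel to $e$ of signed length $\langle w,e\rangle$. The segment may be chosen to start at $z'$ or to end at $z$. Along it the slope of $g_0$ lies in $[\eps,1]$. It equals $1$ outside a set of length at most $1/8$, and equals $\eps$ within distance $\rho$ of $\Gamma$. Consequently:
\begin{itemize}
\item[(a)] Forward pairs have $\Delta g\ge0$. If also $|w|>1$, then
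$$\Delta g\ge0.99|w|-\tfrac18-\tfrac1{16}|w|-\tfrac14\ge\tfrac12|w|.$$
\item[(b)] Flat pairs have $|\Delta g|\le2|w|$. If $|w|\le\rho$ and one of $z,z'$ lies in $\Gamma$, then $|\Delta g|\le2\eps|w|$.
\end{itemize}
From (a) and \eqref{balance} we obtain
$$\int_{|w|>1}|w|\,d\pi\le\int_{\text{steep or backward}}\big(2|\Delta g|+|w|\I_{\{|w|>1\}}\big)\,d\pi.$$
The last integrand is at most $3L_0|w|$. It vanishes outside $\{|z|\vee|z'|>1/8\}$, a set of mass at most $128$. There are four cases.
\begin{itemize}
\item Steep pairs with $|w|\le\eps|u|/L_0$ contribute at most $384\eps|u|$.
\item The other steep pairs satisfy $|w|\le16L_0\eps^{-1}\beta^{-2}J(u,w)$, by \eqref{J} and \eqref{steep}.
\item Backward pairs with $|w|>2|u|$ satisfy $J(u,w)\ge0.9|w|-|u|\ge|w|/3$.
\item For backward pairs with $|w|\le2|u|$, the integrand is at most $10|u|$ by (b). By (b), \eqref{masses} and the choice of $\beta$, it is at most $8\eps|u|$ outside a set of mass at most $131\eps$. These pairs contribute at most $C\eps|u|$.
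\end{itemize}
Adding the four contributions gives \eqref{key2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(ii)}]
Suppose that $x-y\notin V_\sigma$ and that $h(t_n)\Pp(T>t_n)$ is bounded along some sequence $t_n\to\infty$. By Lemma \ref{mart}, $D$ is a martingale and $\Ee|D_t|$ increases to a finite limit $B$.

Let $\ell$ be a linear functional that vanishes on $V_\sigma$ and has $\ell(x-y)=1$. Put $\eta=1/(4B)$. Let $\omega:\R\to[0,1]$ be smooth, equal to $0$ on $[-\eta/2,\eta/2]$ and to $1$ outside $[-\eta,\eta]$. Define
$$A(u)=\ell(u)\,\omega\big(\ell(u)/|u|\big),\qquad A(0)=0.$$
Since $|A(u)-\ell(u)|\le\eta|u|$,
\begin{equation}\label{mass}
\Ee A(D_s)\ge3/4,\qquad s\ge0.
\end{equation}
The compact set $\Sigma=\{v\in\Ss:|\ell(v)|\ge\eta/2\}$ contains no pole, and $\nabla A(u)=0$ unless $v=u/|u|\in\Sigma$.

The function $A$ is positively homogeneous of degree one and smooth off the origin, so $|\nabla A|\le C_A$ for some $C_A$. Write $u+w=|u+w|v'$ with $v'\in\Ss$. Euler's identity gives
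\begin{equation}\label{euler}
|\mathcal RA(u,w)|=|u+w|\,|\mathcal RA(v,v'-v)|\le C|u+w|\,|v'-v|^2=2CJ(u,w).
\end{equation}

Take $\phi\in C_b^2(\R)$ with $\phi(s)=s$ for $|s|\le2C_A$. For $R\ge1$ put $\phi_R=R\phi(\cdot/R)$ and $f_R=\phi_R\circ A$. By \eqref{euler},
\begin{equation}\label{split}
|\mathcal Rf_R(u,w)|\le CJ(u,w)+\big|\mathcal R\phi_R\big(A(u),\langle\nabla A(u),w\rangle\big)\big|.
\end{equation}
The last term is at most $C\min(|w|,|w|^2/R)$. It vanishes if $v\notin\Sigma$, and also if $|u|\vee|w|\le R$. We claim that for each $\eps\in(0,1)$ there is $L_\eps$ such that
\begin{equation}\label{generator}
\int|\mathcal Rf_R(u,w)|\,d\pi\le C\eps H(R)|u|+L_\eps\int J(u,w)\,d\pi
\end{equation}
for all $u\ne0$, all $R\ge1$ and all $\pi$ as in Lemma \ref{key}, with $C$ independent of $\eps$.

Indeed, let $v\in\Sigma$. The region $|w|>R$ is covered by \eqref{key2}. It remains to bound $R^{-1}\int_{|w|\le R}|w|^2d\pi$ when $|u|>R$. This quantity is always at most $4RH(R)$, which suffices for $|u|>R/\eps$. For $R<|u|\le R/\eps$ and $|w|\le R$, \eqref{J} gives $|Q_vw|^2\le4R\eps^{-1}J(u,w)$, and we apply \eqref{key1}. This proves \eqref{generator}.

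By \eqref{ito1}, \eqref{ito2} and \eqref{generator},
\begin{equation}\label{final}
|\Ee f_R(D_t)-\Ee f_R(D_s)|\le C\eps\,tH(R)B+L_\eps\big(B-\Ee|D_s|\big).
\end{equation}
Choose $t=t_n$ and $R=\delta h(t_n)$, where the fixed number $\delta\in(0,1]$ is so small that
$$|\Ee f_R(D_{t_n})|\le\|\phi\|_\infty\,\delta\,h(t_n)\,\Pp(T>t_n)\le1/4.$$
For large $n$ we have $t_nH(R)\le\delta^{-2}$ by \eqref{scaling}. For fixed $s$, dominated convergence gives $\Ee f_R(D_s)\to\Ee A(D_s)$ as $n\to\infty$. Thus \eqref{mass} and \eqref{final} imply
$$\tfrac12\le C\eps\delta^{-2}B+L_\eps\big(B-\Ee|D_s|\big).$$
Letting $s\to\infty$ and then $\eps\to0$ gives a contradiction.
\end{proof}

When \eqref{flat} holds at a polynomial rate, the argument becomes quantitative.

\begin{proof}[Proof of Proposition \ref{loglower}]
We first show that, for all $v\in\Ss$, all $\beta\in(0,1/2]$ and all jump couplings $\pi$,
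\begin{equation}\label{poly}
\int|w|^2\,d\pi\le C\beta^{1/4}+\beta^{-2}\int|Q_vw|^2\,d\pi.
\end{equation}
Write the jumps as $z=r\gamma(s)$ and $z'=r'\gamma(s')$, with $r,r'\in\R$ and $s,s'\in[0,1]$. Call a pair flat if $|Q_vw|<\beta|w|$. If there is no flat pair, \eqref{poly} is clear. Otherwise fix one, with parameters $s_0,s_0'$, and let $F_0(s)=(s-s_0)(s-s_0')$.

Identify a polynomial $F$ of degree at most three with its coefficient vector, so that $\langle F,\gamma(s)\rangle=F(s)$. If $F$ is a multiple of $F_0$ with bounded coefficients, it is orthogonal to the difference of the fixed pair. Hence $|\langle F,v\rangle|\le C\beta$, and every flat pair satisfies
$$|rF(s)-r'F(s')|\le C\beta|w|.$$
By symmetry assume $|r|\ge|r'|$. The choices $F=(\cdot-s')F_0$ and $F=F_0$ give
$$|F_0(s)|\,|r|\,|s-s'|\le C\beta|w|,\qquad|F_0(s)|\,|r-r'|\le C\beta|w|+C|r|\,|s-s'|.$$
Since $|w|\le C(|r-r'|+|r||s-s'|)$, it follows that $F_0(s)^2\le C\beta$. So $s$ lies within $C\beta^{1/4}$ of $\{s_0,s_0'\}$. As $|w|\le C|z|$, the flat pairs contribute at most $C\beta^{1/4}$. This proves \eqref{poly}.

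The jumps are bounded, so $D$ is a martingale with $\Ee\exp(|D_s|/\sqrt s)\le C$ for $s\ge1$. Take $A(u)=|u|$ and a non-decreasing $\phi\in C^2$ with $\phi(s)=s$ for $s\le1$, and with $\phi$ constant and at most $2$ on $[2,\infty)$. For $R\ge4$ the last term of \eqref{split} vanishes unless $R/2\le|u|\le3R$. Using \eqref{poly} and \eqref{J} in place of Lemma \ref{key}, we get
\begin{equation}\label{quant}
|\Ee f_R(D_t)-\Ee f_R(D_s)|\le C\beta^{1/4}\frac t{R^2}\,\Ee|D_t|+C\beta^{-2}\big(\Ee|D_t|-\Ee|D_s|\big).
\end{equation}

Suppose that the assertion fails. Then there is $C_1$ such that, for all large $t_*$ and with $G=C_1(\log t_*)^{1/26}$, we have $\Pp(T>t)\le G/\sqrt t$ for $1\le t\le t_*$. Apply \eqref{fourier} with $t=t_*$ and $|\xi|=t_*^{-1/2}$, and use $|\lambda|\le|1-e^{i\lambda}|+\lambda^2/2$. This gives
\begin{equation}\label{G}
\Ee|D_s|\le CG+Ct_*^{-1/2}\,\Ee|D_s|^2\le CG,\qquad1\le s\le\sqrt{t_*}.
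\end{equation}

Given $s\ge1$, put $R=\sqrt s\log t_*$ and $t=(8GR/|x-y|)^2$, and suppose that $t\le\sqrt{t_*}$. For large $t_*$ the exponential moment gives
$$\Ee f_R(D_s)\ge|x-y|-\Ee(|D_s|-R)^+\ge\tfrac34|x-y|,$$
whereas $\Ee f_R(D_t)\le2RG/\sqrt t=\frac14|x-y|$. Take $\beta=cG^{-12}$ in \eqref{quant}, with $c$ small. By \eqref{G},
$$\Ee|D_t|-\Ee|D_s|\ge cG^{-24}.$$
Since $1<t/s\le(\log t_*)^3$, at least $c\log t_*/\log\log t_*$ consecutive intervals $[s,t]$ of this kind fit into $[1,\sqrt{t_*}]$. Summing over them and using \eqref{G}, we find $G^{25}\ge c\log t_*/\log\log t_*$. This is false for large $t_*$.
\end{proof}

It remains to compute $V_\sigma$ in the cases listed in Section \ref{section1}.

\begin{proof}[Proof of Proposition \ref{geom}]
(i) Every atom of $\sigma$ is a pole. This settles the second case, and in particular $d=1$. For $d=2$ each $e$ has only two meridians. So every $e$ is a pole if $\sigma$ has a non-atomic part, and otherwise the atoms span $\R^2$.

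In the third case we may assume $d\ge3$ and $d-2<s<d-1$. The measure $\mu'=\sigma'\otimes(\I_{[1,2]}(r)\,dr)$ has finite $(s+1)$-energy, because $|r\theta-r'\theta'|^2=(r-r')^2+rr'|\theta-\theta'|^2$. We use the projection and slicing theorems \cite[Theorems 9.7 and 10.7]{Mat}: if a compactly supported measure on $\R^d$ has finite $s'$-energy with $d-1<s'<d$, then for a.e.\ $e$ its image under $Q_e$ is absolutely continuous, and almost all of its conditional measures on the lines parallel to $e$ have finite $(s'-d+1)$-energy. In particular these conditional measures have no atoms. For such $e$, the map $Q_e$ is not injective on any Borel set carrying $\mu'$. Hence almost every $e$ is a pole.

(ii) Fix $e$. Suppose that two distinct points of the form $\pm\gamma(s)/|\gamma(s)|$, $\pm\gamma(s')/|\gamma(s')|$ lie on one meridian of $e$. Then $s\ne s'$, and $e$ is a linear combination of $\gamma(s)$ and $\gamma(s')$ with both coefficients non-zero. Since $\sigma_\mu$ has no atoms, it suffices to show that only finitely many pairs $\{s,s'\}$ from a set carrying $\mu$ have this property.

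If $d\ge4$, any four vectors $\gamma(s)$ are linearly independent, so there is at most one such pair. If $d=3$, any three are independent, so distinct pairs are disjoint. For each pair, $e$ is orthogonal to $(ss',-(s+s'),1)$. Three pairs would give
$$\det\big(s_js_j',\ s_j+s_j',\ 1\big)_{j=1,2,3}=0.$$
This is a non-trivial polynomial relation with integer coefficients among six distinct numbers. So an algebraically independent set contains at most two such pairs.
\end{proof}

\end{document}
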